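# One cut and one determinant: a short proof of constructive Going Up and Going Down

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquand and Lombardi describe chains of prime ideals by a nested algebraic identity. They prove a simultaneous collapse theorem for this identity, and constructive Going Up and Going Down theorems. We give simpler proofs. Cutting the identity at one position reduces simultaneous collapse to the fact that a ring with a nilpotent unit is zero. Going Up and Going Down, for chains of any length, come from two evaluations of one determinant. We also correct one clause of the original Going Up theorem.

## 1. Statements and previous work

Rings are commutative with 1. All proofs are constructive; Theorem 1(c) takes compactness as a hypothesis, as in [CL]. In a *domain*, each element is zero or regular, so Euclid's algorithm works for polynomials over the fraction field.

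### Definitions from [CL]

A *chain* in a ring $A$ is a list $C=((J_0,U_0),\dots,(J_\ell,U_\ell))$ of pairs of subsets of $A$. Write $CD$ for concatenation and $\mathcal M(U)$ for the multiplicative monoid generated by $U$. We call a map

$$\Phi(t)=u_0\bigl(u_1(\cdots(u_\ell t+j_\ell)\cdots)+j_1\bigr)+j_0,\qquad u_i\in\mathcal M(U_i),\quad j_i\in J_iA,$$

a *$C$-form over $A$*. For the empty chain, $\Phi(t)=t$. The chain *collapses* if $\Phi(1)=0$ for some $C$-form $\Phi$.

A *refinement* of $C$ is obtained by enlarging its sets. The chain is *saturated* if, for all $i$:

- $J_i$ is a radical ideal, and $U_i$ is a monoid containing the divisors of its elements;
- $U_i+J_i\subseteq U_i$, and $ua\in J_i$ with $u\in U_i$ implies $a\in J_i$;
- $J_i\subseteq J_{i+1}$ and $U_{i+1}\subseteq U_i$.

A chain in $R$ is also regarded as a chain in any $R$-algebra. If $R\subseteq S$, the *trace* $D|_R$ of a chain $D$ in $S$ is obtained by intersecting its sets with $R$.

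A sequence $(x_1,\dots,x_\ell)$ in $A$ is *singular* ("pseudo singular" in [CL]) if

$$x_1^{m_1}\bigl(x_2^{m_2}(\cdots x_\ell^{m_\ell}(1+a_\ell x_\ell)\cdots+a_2x_2)+a_1x_1\bigr)=0\tag{1}$$

for some $m_i\in\mathbb N$ and $a_i\in A$. One writes $\dim A\le d$ if all sequences of length $d+1$ are singular, and $\dim A\ge d$ if some sequence of length $d$ is not singular.

### The results of Coquand and Lombardi

We take the main result of [CL] to be its collapse theorem together with the applications named in its abstract. Its sections on distributive lattices are not needed for these and are not treated here.

**Theorem 1** (collapse; [CL, 1.10, 1.13]). *Let $C$ be a chain in $A$. Let $U_i^*$ be the set of $x$ such that $C$ collapses once $x$ is added to $J_i$. Let $J_i^*$ be the set of $x$ such that $C$ collapses once $x$ is added to $U_i$.*

*(a) If $J_i^*$ meets $U_i^*$ for some $i$, then $C$ collapses.*

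*(b) The pairs $(J_i^*,U_i^*)$ form the least saturated refinement of $C$, called its saturation.*

*(c) Assume the compactness theorem: every formally consistent propositional theory has a model. Then $C$ does not collapse if and only if there are detachable primes $P_0\subseteq\dots\subseteq P_\ell$ with $J_i\subseteq P_i$ and $U_i\cap P_i=\emptyset$.*

**Theorem 2** (Going Up; [CL, 4.11]). *Let $R\subseteq S$ be integral, $D$ a saturated chain in $S$, possibly empty, and $C$ a chain in $R$. Then $DC$ collapses in $S$ if and only if $(D|_R)C$ collapses in $R$. At each position of $C$, the saturation of $(D|_R)C$ is the trace of the saturation of $DC$.*

In [CL] the last assertion is also made at the positions of $D$. There it is false; Section 5 gives a counterexample.

**Theorem 3** (Going Down; [CL, 4.17, 4.19]). *Let $R\subseteq S$. Suppose either that $S$ is flat over $R$, or that $R$ is an integrally closed domain and $S$ is integral and torsion-free over $R$. Let $C$ be a nonempty saturated chain in $R$, and $D$ a chain in $S$ with first pair $(J,U)$. If the last ideal of $C$ lies in $JS$ and $CD$ collapses in $S$, then $D$ collapses in $S$.*

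**Theorem 4** (dimension; [CL, 1.20, 4.13, 4.14]).

*(a) Let $R\subseteq S$ be integral. Then $\dim R\le d$ if and only if $\dim S\le d$. Nonsingular sequences of $R$ stay nonsingular in $S$. If singularity is decidable in $R$, a nonsingular sequence in $S$ yields one of the same length in $R$.*

*(b) Let $k$ be a discrete field. The ring $k[X_1,\dots,X_r]$ and all its integral extensions have dimension $r$. In particular, the dimension of a finitely presented $k$-algebra is the one given by Noether normalisation.*

### The best previous proofs

The classical Going Up and Going Down theorems are due to Krull and to Cohen and Seidenberg [CS]. The description of chains by identities originates in [L].

In [CL] and its revision [CL′], parts (a) and (b) of Theorem 1 are proved by a joint induction on the length. The argument in [CL] localises at earlier positions and, at the last position, passes to a quotient of the ring built from the saturation of a shorter chain. A second route goes through entailment relations and the Zariski lattice [CL, §§2–3]. Theorems 2 and 3 then need further inductions, with a saturation at each step.

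The shortest constructive treatment of Going Up and Going Down that I know is by Lombardi and Quitté [LQ, XIII.9]. It proves one-step statements, which must still be iterated along a chain. Over an integrally closed domain it uses integral dependence over an ideal, a gcd, and Kronecker's theorem. It then changes variable and applies a second form of Kronecker's theorem, for ideals.

### What is new

For a chain $C$ in $A$, put

$$I_A(C)=\{t\in A:\Phi(t)=0\text{ for some $C$-form }\Phi\},\qquad V_A(C)=\{\Phi(1):\Phi\text{ a $C$-form}\}.$$

Working with these sets instead of saturations removes the joint induction and the case distinction from Theorem 1. It also reduces Theorems 2 and 3 to the following statement about arbitrary chains.

**Proposition 5.** *Let $C$ be a chain in $R$, and $S$ an $R$-algebra.*

*(a) If $S$ is integral over $R$, every element of $V_S(C)$ divides, in $S$, an element of $V_R(C)$.*

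*(b) If $S$ is flat over $R$, then $I_S(C)=I_R(C)S$.*

*(c) If $R$ is an integrally closed domain and $S$ is integral and torsion-free over $R$, every $v\in I_S(C)$ has a power $v^n\in I_R(C)S$. If $S$ is a finite $R$-module, $n$ can be taken to be the size of any generating set, whatever the length of $C$.*

Parts (a) and (c) come from the same determinant, which treats the whole chain at once. No quotients or saturations are iterated. Integral dependence over ideals, the change of variable and Kronecker's theorem for ideals are no longer needed. Integral closedness enters once, through Gauss's lemma for monic polynomials.

Several ingredients have antecedents:

- The sets $I$ and $V$ extend the iterated boundary ideals and monoids of [LQ, XIII.2].
- Lemma 7 extends the norm argument used for singular sequences in [LQ, XIII.4]. Keeping a free variable in it is what makes it give Going Down.
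- Reducing classical Going Down to the free algebra $R[v]$ is an idea I recall from Hochster's notes [H].
- Lemma 8 is classical, and the deduction of Theorem 1(c) follows [CL].
- Section 4 is included for completeness. It adapts the passage to coefficients in [CL, 4.5] and [CDLQ], and repeats the lexicographic argument of [CL, 1.19].

Besides elementary linear algebra and Euclid's algorithm, we use one fact without proof: finitely many integral elements generate an algebra that is a finite module and consists of integral elements.

## 2. Cutting the identity

**Lemma 6.** *Let $C$ and $D$ be chains in $A$.*

*(a) $I(C)$ is an ideal and $V(C)$ is a monoid.*

*(b) $CD$ collapses if and only if $I(C)$ meets $V(D)$.*

*(c) If $C$ is nonempty and saturated, then $I(C)=J_\ell$ and $V(C)=U_0$.*

*Proof.* The $CD$-forms are the composites of a $C$-form with a $D$-form. This gives (b), and also the formulas

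$$I\bigl(C\,(J,U)\bigr)=\{t: ut\in I(C)+JA\text{ for some }u\in\mathcal M(U)\},$$

$$V\bigl((J,U)\,D\bigr)=\mathcal M(U)V(D)+JA.$$

Starting from $I(\emptyset)=0$ and $V(\emptyset)=\{1\}$, these give (a) and (c). ∎

**Proof of Theorem 1.** Write $C=C'\,(J_i,U_i)\,C''$ and put

$$\mathfrak a_i=I(C')+J_iA,\qquad M_i=\mathcal M(U_i)V(C''),\qquad A_i=M_i^{-1}(A/\mathfrak a_i).$$

By Lemma 6, $C$ collapses exactly when $\mathfrak a_i$ meets $M_i$, that is, when $A_i=0$. Adding $x$ to $J_i$ replaces $A_i$ by $A_i/xA_i$. Adding $x$ to $U_i$ replaces it by $A_i[1/x]$. Hence

$$U_i^*=\{x: x\text{ is a unit in }A_i\},\qquad J_i^*=\{x: x\text{ is nilpotent in }A_i\}.\tag{2}$$

(a) A ring with a nilpotent unit is zero.

(b) By (2), the pair $(J_i^*,U_i^*)$ refines $(J_i,U_i)$ and satisfies the first two conditions of saturation. The inclusions $J_i^*\subseteq J_{i+1}^*$ and $U_{i+1}^*\subseteq U_i^*$ follow respectively from

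$$x^mu_i(u_{i+1}t+j_{i+1})+j_i=u_i(x^mu_{i+1}t+x^mj_{i+1})+j_i,$$

$$u_i(u_{i+1}t+j_{i+1}+ax)+j_i=u_i(u_{i+1}t+j_{i+1})+(j_i+u_iax).$$

Now let the pairs $(J_i',U_i')$ form any saturated refinement of $C$. Lemma 6(c) gives $\mathfrak a_i\subseteq J_i'$ and $M_i\subseteq U_i'$. If $x\in J_i^*$, then $wx^m\in J_i'$ for some $w\in U_i'$ and $m\ge1$, so $x\in J_i'$. If $x\in U_i^*$, then $x$ divides an element of $M_i+\mathfrak a_i\subseteq U_i'$, so $x\in U_i'$.

(c) If the primes exist, the pairs $(P_i,A\setminus P_i)$ form a saturated refinement. Then $V(C)\subseteq A\setminus P_0$, so $C$ does not collapse.

Conversely, take the propositional theory with atoms "$x\in P_i$" whose axioms say that the $P_i$ are increasing prime ideals containing $J_i$ and avoiding $U_i$. Suppose it has a refutation. This involves finitely many atoms. Each way of declaring them true or false defines a refinement of $C$: add $x$ to $J_i$ or to $U_i$ accordingly.

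Each such declaration violates an axiom, or gives two values to a repeated atom. By (b), some element then lies in both sets of a pair in the saturation of the refinement. So the refinement collapses by (a). Removing the atoms one at a time, again by (a), shows that $C$ collapses. Thus if $C$ does not collapse, the theory is consistent, and a model gives the primes. ∎

## 3. One determinant

**Lemma 7.** *Let $S$ be an integral $R$-algebra, $C$ a chain in $R$, and $\Phi$ a $C$-form over $S$. There are an integer $n$ and a $C$-form $\Psi$ over $R[X]$ such that $\Phi(X)$ divides $F=\Psi(X^n)$ in $S[X]$.*

*Proof.* Choose a subalgebra $B\subseteq S$, finite as an $R$-module, with $j_i\in J_iB$ for all $i$. Let $b$ be a column of $n$ module generators of $B$. Then $j_ib=N_ib$ for a matrix $N_i$ with entries in $J_iR$. Define matrices over $R[X]$ by

$$W_{\ell+1}=X\cdot\mathrm{Id}_n,\qquad W_i=u_iW_{i+1}+N_i,$$

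and put $F=\det W_0$. Reducing modulo $J_i$ shows that

$$\det W_i=u_i^n\det W_{i+1}+p_i,\qquad p_i\in J_iR[X].$$

So $F=\Psi(X^n)$, where $\Psi$ is the form with data $u_i^n,p_i$.

On the other hand, $W_0b=\Phi(X)b$. Multiplying by the adjugate gives $Fb=\Phi(X)\operatorname{adj}(W_0)b$. Since $1$ is a linear combination of the entries of $b$, $\Phi(X)$ divides $F$. ∎

**Lemma 8** (Gauss, Kronecker). *Let $R$ be an integrally closed domain and $S$ a torsion-free integral $R$-algebra. If $v\in S$ is a root of $F\in R[X]$, then $v$ is a root of a monic divisor $h$ of $F$ in $R[X]$.*

*Proof.* Choose a monic $g\in R[X]$ with $g(v)=0$. Let $h$ be the monic gcd of $F$ and $g$ over the fraction field $K$ of $R$. Adjoin roots of $h$ one at a time, to get a ring containing $K$ over which $h=\prod(X-x_k)$. The $x_k$ are roots of $g$, so the coefficients of $h$ are integral over $R$. They lie in $K$, hence in $R$.

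Since $h$ is monic, the division of $F$ by $h$ takes place in $R[X]$. Clearing denominators in a Bézout relation gives $c\,h(v)=0$ with $c\in R$ regular. So $h(v)=0$. ∎

**Proof of Proposition 5.**

(a) Put $X=1$ in Lemma 7. Then $\Phi(1)$ divides $F(1)\in V_R(C)$.

(b) We use flatness in its equational form, as [CL] does: every solution in $S$ of a homogeneous linear equation over $R$ is an $S$-linear combination of solutions in $R$. Free modules have this property, as one sees by taking coordinates.

Let $\Phi(v)=0$, and write $j_i=\sum_k a_{ik}s_{ik}$ with $a_{ik}\in J_i$ and $s_{ik}\in S$. With the $u_i$ and $a_{ik}$ fixed, $\Phi(v)=0$ is a homogeneous linear equation over $R$ in the unknowns $v,s_{ik}$. The first coordinate of any solution in $R$ belongs to $I_R(C)$. Hence $v\in I_R(C)S$. The reverse inclusion holds because $I_S(C)$ is an ideal.

(c) Let $\Phi(v)=0$. Putting $X=v$ in Lemma 7 gives $F(v)=0$. Take $h$ from Lemma 8. In the free $R$-algebra $T=R[X]/(h)$ we have $\Psi(X^n)=0$, so by (b),

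$$X^n\in I_T(C)=I_R(C)T.$$

The map $T\to S$ sending $X$ to $v$ gives $v^n\in I_R(C)S$. If $S$ is finite over $R$, take $B=S$ in Lemma 7. ∎

**Proof of Theorem 2.** A collapse of $(D|_R)C$ in $R$ is also a collapse of $DC$ in $S$. Conversely, suppose $DC$ collapses in $S$, so that $I_S(D)$ meets $V_S(C)$. Being an ideal, $I_S(D)$ then meets $V_R(C)$, by Proposition 5(a). Both $D$ and $D|_R$ are saturated, so $I_S(D)\cap R=I_R(D|_R)$ by Lemma 6(c); for empty $D$ both sides are zero. Thus $(D|_R)C$ collapses in $R$.

For the last assertion, apply this equivalence after adding an element $x\in R$ to one of the sets of $C$, and use Theorem 1(b). ∎

**Proof of Theorem 3.** Take $v\in I_S(C)\cap V_S(D)$. By Proposition 5(b) or (c), some power $v^n$ lies in $I_R(C)S$. By Lemma 6(c), this ideal is contained in $JS$. Since $V_S(D)$ is a monoid, $v^n=\Phi(1)$ for some $D$-form $\Phi$. Subtracting $v^n$ from its outermost term $j_0\in JS$ gives a $D$-form vanishing at $1$. ∎

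## 4. Dimension

The maps $t\mapsto x^m(t+ax)$ are the forms of the chain $E(x)=((\emptyset,\{x\}),(\{x\},\emptyset))$. So (1) says that $E(x_1)\cdots E(x_\ell)$ collapses.

**Lemma 9.** *Let $C,D$ be chains in $A$, and suppose $x^e+a_{e-1}x^{e-1}+\dots+a_0=0$ in $A$. If $C\,E(a_j)\,D$ collapses for every $j<e$, then so does $C\,E(x)\,D$.*

*Proof.* Let $B$ be the quotient of $V(D)^{-1}(A/I(C))$ by its nilradical. For $z\in A$, the chain $C\,E(z)\,D$ collapses exactly when

$$z^m(v+az)\in I(C)\quad\text{for some }m\in\mathbb N,\ a\in A,\ v\in V(D).$$

This is equivalent to $z\in z^2B$. Indeed, it implies $z(v+az)=0$ in the reduced ring $B$, where $v$ is a unit. Conversely, $z\in z^2B$ gives a relation $v'z^m(v+az)^m\in I(C)$ with $v,v'\in V(D)$, and $v'(v+az)^m\in V(D)+zA$.

So by hypothesis $a_j=a_j^2c_j$ with $c_j\in B$. The idempotents $a_jc_j$ split $B$ into finitely many factors, in each of which every $a_j$ is zero or a unit. In such a factor the equation of $x$ reads $x^j(w+qx)=0$ with $w$ a unit. As the factor is reduced, $x(w+qx)=0$ there. Hence $x\in x^2B$. ∎

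**Proof of Theorem 4.**

(a) By Theorem 2 with $D$ empty, a sequence of $R$ that is singular in $S$ is singular in $R$.

Given $x_1,\dots,x_\ell\in S$, choose a monic equation over $R$ for each $x_i$. Consider the finitely many sequences in $R$ whose $i$-th entry is a nonleading coefficient of the $i$-th equation. If all of them are singular, then so is $(x_1,\dots,x_\ell)$, by Lemma 9 applied one position at a time. These two statements give all three assertions.

(b) Expanded, (1) reads

$$x_1^{m_1}\cdots x_\ell^{m_\ell}+\sum_i a_ix_i\,x_1^{m_1}\cdots x_i^{m_i}=0.\tag{3}$$

This is impossible for $(X_1,\dots,X_r)$, since the first monomial cannot cancel.

Now take $r+1$ polynomials $x_i$ of degree at most $e$. The $(N+1)^{r+1}$ monomials in them with exponents at most $N$ lie in a space of dimension at most $((r+1)eN+1)^r$. For large $N$ they satisfy a nontrivial linear relation. Scale it so that its lexicographically least monomial has coefficient $1$. Grouping the other monomials by the first index at which their exponent differs from that one gives (3).

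Thus $\dim k[X_1,\dots,X_r]=r$. Part (a) gives the result for integral extensions. ∎

## 5. The restriction in Theorem 2 is necessary

Embed $R=\mathbb Q[x,y]$ in the finite $R$-algebra $S=R\times\mathbb Q$ by $f\mapsto(f,f(0,0))$. Put

$$U=\{(cx^m,c'):c,c'\in\mathbb Q^\times,\ m\ge0\},\qquad D=((\{0\},U)),\qquad C=((\{0\},\{y\})).$$

The chain $D$ is saturated, because $S$ is reduced and $U$ is a monoid of regular elements closed under divisors. Its trace is $((\{0\},\mathbb Q^\times))$.

Add $x$ to the first ideal of $DC$. The resulting chain collapses in $S$, since $(x,1)\,y-yx=0$. The same addition to $(D|_R)C$ gives no collapse in $R$, since $cy^m+ax\ne0$ for all $c\in\mathbb Q^\times$ and $a\in R$.

So $x$ lies in the first monoid of the saturation of $DC$, but not in that of $(D|_R)C$. Hence [CL, 4.11(2)] fails at a position of $D$. Part (1) of that theorem and both of its "in particular" conclusions are contained in Theorem 2.
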